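\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\NON}{\N_0^n}
\newcommand{\un}{\underline{n}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Sharp Nullstellens\"atze for Structured and Punctured Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noga Alon's Combinatorial Nullstellensatz (1999) deduces that a polynomial has a nonzero on a grid from the presence of one monomial and the absence of certain others. Erhard Aichinger, John R.\ Schmitt and Henry Zhan (2025) shortened the list of forbidden monomials for grids whose sides are zero sets of lacunary polynomials. They also gave one version for multiple zeros and another for punctured grids.

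We reduce their list to one from which, over $\mathbb{C}$, no monomial can be removed, and we do so for every pattern of vanishing coefficients. We then treat multiplicities and punctures simultaneously. In high dimension, we find the exact degree below which the nonzero can be found outside the puncture. This extends theorems of Sauermann and Wigderson, of Huang, Wang and Wang, and of Menezes to arbitrary sides, punctures and fields. For $\F_q^n\setminus\{0\}$, we find this degree in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $\K$ be a field, let $n\in\N$, and write $\un:=\{1,\ldots,n\}$ and $\K[\x]:=\K[x_1,\ldots,x_n]$. A \emph{grid} is a product $X=\bigtimes_{i=1}^n X_i$ of finite nonempty subsets of $\K$, called its \emph{sides}. For $\alpha\in\NON$, we put $\x^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and $|\alpha|:=\sum_i\alpha_i$. A polynomial $f$ \emph{contains} $\x^\alpha$ if the coefficient of this monomial is nonzero, and $\Supp(f)$ is the set of all such $\alpha$. Intervals are taken in $\N_0$, and $\deg(0)=-\infty$. Our starting point is the following theorem.

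\begin{thm}[Alon's Combinatorial Nullstellensatz {\cite[Theorem~1.2]{Al}}]
Let $X$ be a grid, let $f\in\K[\x]$, and let $\alpha\in\Supp(f)$ satisfy $\alpha_i<|X_i|$ for all $i\in\un$. If
\begin{equation}\label{eq:alon}
 |\alpha|=\deg(f),
\end{equation}
then $f$ has a nonzero in $X$.
\end{thm}

Condition~\eqref{eq:alon} has been weakened several times; see \cite{Ro} for a survey. By Tao and Vu \cite[Exercise~9.1.4]{TV} and Laso\'n \cite[Theorem~2]{La}, it suffices that $\x^\alpha$ is a \emph{maximal} monomial of $f$, meaning that it divides no other monomial of $f$. Schauz \cite[Theorem~3.2(ii)]{Sc} asks only that every other $\gamma\in\Supp(f)$ has a coordinate with $\gamma_i\ne\alpha_i$ and $\gamma_i<|X_i|$. Nica \cite{Ni} uses the structure of the sides. He calls a set $A$ \emph{$\lambda$-null} if the $\lambda$ coefficients following the leading coefficient of $\prod_{u\in A}(x-u)$ vanish, and he shows that $|\alpha|\ge\deg(f)-\lambda$ suffices for $\lambda$-null sides. The main theorem of Aichinger, Schmitt and Zhan contains all of these statements.

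\begin{thm}[{\cite[Theorem~2.1]{ASZ}}]\label{thm:asz}
Let $X$ be a grid in which each $X_i$ is $\lambda_i$-null, let $f\in\K[\x]$, and let $\alpha\in\Supp(f)$ satisfy $\alpha_i<|X_i|$ for all $i\in\un$. Suppose that for each $\gamma\in\Supp(f)\setminus\{\alpha\}$, there is $i\in\un$ with
\[
 \gamma_i\ne\alpha_i\quad\text{and}\quad\gamma_i<\max(|X_i|,\alpha_i+\lambda_i+1).
\]
Then $f$ has a nonzero in $X$.
\end{thm}

Ball and Serra \cite{BS} brought in multiplicities and punctures. Let $\ord_{\bu}(f)$ be the least degree of a monomial of $f(\x+\bu)$, with $\ord_{\bu}(0)=\infty$. The point $\bu$ is a \emph{$t$-fold zero} of $f$ if $\ord_{\bu}(f)\ge t$. For $P\subseteq\K^n$, we put $\ord_P(f):=\min_{\bu\in P}\ord_{\bu}(f)$ and $\I_t(P):=\{f\mid\ord_P(f)\ge t\}$. In this paper, a \emph{punctured grid} is a set $X\setminus Y$, where $X$ and $Y$ are grids with $Y_i\subsetneq X_i$ for all $i\in\un$. For $0\le\ell<t$, let
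\[
 \delta(t,\ell):=\min\{\deg(f)\mid f\in\I_t(X\setminus Y),\ \ord_Y(f)=\ell\}.
\]
By \cite[Theorem~4.1 and erratum]{BS},
\begin{equation}\label{eq:bs}
 \delta(t,0)\ge\sum_{i=1}^n|X_i\setminus Y_i|+(t-1)\max_{i\in\un}|X_i\setminus Y_i|.
\end{equation}
Exact values have been found for some grids with $Y=\{0\}$. For the real cube $\{0,1\}^n$, Sauermann and Wigderson \cite{SW} proved $\delta(t,\ell)=n+2t-3$ when $\ell\le t-2$ and $n\ge2t-3$. For the real grid $\{0,\ldots,a-1\}^n$, Huang, Wang and Wang \cite[Theorem~1.7]{HWW} obtained $n(a-1)+a(t-1)-1$ when $\ell\le t-2$ and $n\ge t-1$. Menezes \cite[Theorem~1.1]{Me} settled $\{0,1\}^n$ over every field for $n\ge t-1$. He lists smaller dimensions, and larger grids in positive characteristic, as open directions \cite[Section~8]{Me}. In \cite{ASZ}, multiplicities and punctures are the subject of separate theorems.

We first bring Theorem~\ref{thm:asz} into its optimal form, and then carry it over to punctured grids with multiplicities. The second step rests on the observation that multiple zeros on a grid over $\K$ can be read off from values on a grid of power series.

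\section{Results}\label{sec:results}
Throughout, $X$ is a grid, $a_i:=|X_i|$, and $g_i:=\prod_{u\in X_i}(x_i-u)$. For $\Lambda_i\subseteq[1,a_i]$, we say that $X_i$ has \emph{type $\Lambda_i$} if $g_i-x_i^{a_i}$ is a linear combination of the monomials $x_i^{a_i-d}$ with $d\in\Lambda_i$. Every side has type $[1,a_i]$, and it is $\lambda_i$-null exactly if it has type $[\lambda_i+1,a_i]$. We fix a type $\Lambda_i$ for each side. Let $\Lambda_i^{(k)}$ be the set of sums of at most $k$ elements of $\Lambda_i$, with repetitions and the empty sum allowed, and let $\Lambda_i^*:=\bigcup_k\Lambda_i^{(k)}$. For $\alpha_i<a_i$, the \emph{shadow} of $\alpha_i$ is
\[
 \Sh_i(\alpha_i):=\{\alpha_i+d+e\mid d\in\Lambda_i,\ e\in\Lambda_i^*,\ \alpha_i+d\ge a_i\}.
\]

\begin{thm}[Sharp structured Nullstellensatz]\label{thm:sharp}
Let $\alpha\in\NON$ satisfy $\alpha_i<a_i$ for all $i\in\un$. Consider the following condition on $\gamma\in\NON\setminus\{\alpha\}$:
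\begin{equation}\label{eq:cond}
 \text{there is }i\in\un\text{ with }\gamma_i\ne\alpha_i\text{ and }\gamma_i\notin\Sh_i(\alpha_i).
\end{equation}
\begin{enumerate}
\item If $f\in\K[\x]$ contains $\x^\alpha$ and every $\gamma\in\Supp(f)\setminus\{\alpha\}$ satisfies~\eqref{eq:cond}, then $f$ has a nonzero in $X$.
\item Let $\K$ be algebraically closed of characteristic $0$, and let $\gamma\ne\alpha$ violate~\eqref{eq:cond}. Then there are a grid $X'$ with sides of sizes $a_i$ and types $\Lambda_i$, and a polynomial $f$ vanishing on $X'$, such that $f$ contains $\x^\alpha$ and every element of $\Supp(f)\setminus\{\alpha,\gamma\}$ satisfies~\eqref{eq:cond}.
\end{enumerate}
\end{thm}

We prove this in Section~\ref{sec:structured}. For $\Lambda_i=[\lambda_i+1,a_i]$ with $\lambda_i<a_i$, put $s_i:=\max(a_i,\alpha_i+\lambda_i+1)$. Then
\[
 \Sh_i(\alpha_i)=\bigcup_{j\ge0}\,[s_i+j(\lambda_i+1),\ \alpha_i+(j+1)a_i],
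\]
whereas Theorem~\ref{thm:asz} uses the whole ray $[s_i,\infty)$. Hence Theorem~\ref{thm:sharp} implies Theorem~\ref{thm:asz}, and the shadow is strictly smaller than the ray if and only if $\lambda_i>\alpha_i$ or $2\lambda_i\ge a_i$.

As an illustration, take the example of \cite{ASZ}, in which $X_1=X_2$ is the set of complex fifth roots of unity and $\alpha=(2,3)$. Theorem~\ref{thm:asz} forbids all $\gamma\ne\alpha$ in $(\{2\}\cup[7,\infty))\times(\{3\}\cup[8,\infty))$, a set of density $1$. Theorem~\ref{thm:sharp} forbids only those in $(2+5\N_0)\times(3+5\N_0)$, a set of density $1/25$. Types also record structure that nullity misses. A real side with at least two elements is never $2$-null. But if $X_i=-X_i$, then $X_i$ has a type consisting of even numbers, and so every $\gamma$ with $\gamma_i-\alpha_i$ odd is allowed.

For multiplicities, we need a shadow for each $k\in\N_0$ and each $\alpha_i\in\N_0$:
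\[
 \Sh_{i,k}(\alpha_i):=
 \begin{cases}
 \{\alpha_i\}&\text{if }ka_i\le\alpha_i,\\
 \{\alpha_i+d+e\mid d\in\Lambda_i^{(k)},\ e\in\Lambda_i^*,\ \alpha_i+d\ge ka_i\}&\text{if }ka_i>\alpha_i.
 \end{cases}
\]
All elements of this set are at least $\max(\alpha_i,ka_i)$. Adapting a term from \cite{ASZ}, we call $\x^\gamma$ \emph{$(t,\alpha)$-shading} if there is $\beta\in\NON$ with $|\beta|\ge t$ and $\gamma_i\in\Sh_{i,\beta_i}(\alpha_i)$ for all $i\in\un$.

\begin{thm}[Structured Nullstellensatz with multiplicities]\label{thm:mult}
Let $t\in\N$, and let $f\in\K[\x]$ contain a monomial $\x^\alpha$ with $\sum_i\lfloor\alpha_i/a_i\rfloor<t$. If $f$ contains no $(t,\alpha)$-shading monomial, then some point of $X$ is not a $t$-fold zero of $f$.
\end{thm}

This is also proved in Section~\ref{sec:structured}; we do not claim a converse for $t\ge2$. Suppose that the types are $[\lambda_i+1,a_i]$ and that $\x^\gamma$ is shading. Then for every $i$ with $\gamma_i\ne\alpha_i$, we have $\gamma_i>\alpha_i+\lambda_i$, and there is $\beta$ with $|\beta|=t$, $\beta_i>0$ and $\gamma_j\ge\beta_ja_j$ for all $j$. These are the properties that make a monomial forbidden in \cite[Theorem~2.2]{ASZ}, so that theorem follows from Theorem~\ref{thm:mult}.

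We turn to a punctured grid $X\setminus Y$, and we put
\[
 b_i:=|Y_i|,\qquad c_i:=a_i-b_i,\qquad l_i:=\prod_{u\in Y_i}(x_i-u),\qquad h_i:=g_i/l_i.
\]
The set $X\setminus Y$ contains the grid $X^{(j)}$ that arises from $X$ by replacing $X_j$ with $X_j\setminus Y_j$. The next theorem says that these subgrids account for every monomial to which a condition of Laso\'n's kind can apply.

\begin{thm}[Maximal monomials on punctured grids]\label{thm:max}
For $t\in\N$ and $\alpha\in\NON$, the following are equivalent:
\begin{enumerate}
\item No polynomial in $\I_t(X\setminus Y)$ has $\x^\alpha$ as a maximal monomial.
\item There is $j\in\un$ with $\lfloor\alpha_j/c_j\rfloor+\sum_{i\ne j}\lfloor\alpha_i/a_i\rfloor<t$.
\end{enumerate}
\end{thm}

Section~\ref{sec:max} contains the proof. A bound on the total degree allows us to go beyond this range, and we now describe the best such bound. Each $u\in X_i$ is a simple root of $g_i$. Hence there is a unique power series
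\[
 \phi_{i,u}=u+z_i/g_i'(u)+\cdots\in\K[[z_i]]\quad\text{with}\quad g_i(\phi_{i,u})=z_i.
\]
We define polynomials $H_{i,m}\in\K[x_i]$ by
\[
 H_i:=\prod_{u\in X_i\setminus Y_i}(x_i-\phi_{i,u})=\sum_{m\ge0}H_{i,m}\,z_i^m.
\]
Thus $H_{i,0}=h_i$, and $\deg(H_{i,m})<c_i$ for $m\ge1$. Let
\begin{align*}
 w_i(m)&:=a_im+\deg(H_{i,m})-c_i,\qquad w(m):=\max_{i\in\un}w_i(m),\\
 W(r)&:=\max\{w(r_1)+\cdots+w(r_s)\mid s\in\N_0,\ r_j\in\N,\ r_1+\cdots+r_s=r\}.
\end{align*}
Let $a_{\min}$ and $a_{\max}$ be the least and the greatest of the $a_i$. We put
\[
 N:=t-1\ \text{ if }|Y|=1,\qquad N:=(a_{\max}+1)(t-1)\ \text{ otherwise}.
\]
We call $X\setminus Y$ \emph{$t$-balanced} if for each $m\in[1,t-1]$, at least $N$ indices $i$ satisfy $w_i(m)=w(m)$. In particular, every punctured grid of the form $X_1^n\setminus Y_1^n$ is $t$-balanced once $n\ge N$.

\begin{thm}[Least degree on punctured grids]\label{thm:degree}
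For every punctured grid and for $0\le\ell<t$, we have
\[
 \delta(t,\ell)\le D_\ell:=\sum_{i=1}^nc_i+\ell\,a_{\min}+W(t-1-\ell).
\]
If $X\setminus Y$ is $t$-balanced, then $\delta(t,\ell)=D_\ell$.
\end{thm}

Together with Theorem~\ref{thm:mult}, this gives a statement that involves structure, monomials, multiplicities and punctures at once.

\begin{cor}[Structured Nullstellensatz for punctured grids with multiplicities]\label{cor:all}
Let $X\setminus Y$ be $t$-balanced, and let $f$ satisfy the assumptions of Theorem~\ref{thm:mult}. If $\deg(f)<\min_{\ell<t}D_\ell$, then some point of $X\setminus Y$ is not a $t$-fold zero of $f$. For each such punctured grid, the statement becomes false if $\deg(f)=\min_{\ell<t}D_\ell$ is allowed.
\end{cor}

Over the reals, the degree is explicit when the puncture sits in a corner.

\begin{cor}[Real grids with a corner removed]\label{cor:real}
Let $\K=\mathbb{R}$, and let $\max Y_i<\min(X_i\setminus Y_i)$ for all $i\in\un$. If at least $N$ sides have size $a_{\max}$, then for $0\le\ell\le t-2$,
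\[
 \delta(t,\ell)=\sum_{i=1}^nc_i+\ell\,a_{\min}+(t-1-\ell)\,a_{\max}-1.
\]
\end{cor}

These three results are proved in Section~\ref{sec:degree}. Corollary~\ref{cor:real} replaces the term $(t-1)\max_ic_i$ in~\eqref{eq:bs} by the exact value $(t-1)a_{\max}-1$. The formulas quoted from \cite{SW} and \cite{HWW} are the case $X_i=\{0,\ldots,a-1\}$, $Y_i=\{0\}$. For the real cube with $t=3$ and $n\ge2$, Corollary~\ref{cor:all} applies to every polynomial of degree $n+2$ that contains $x_1^2x_2^2x_3\cdots x_n$, although this monomial lies outside the range of Theorem~\ref{thm:max}.

In general, the degree depends on more than the sizes of the sides. Let $b$ be a proper divisor of $a$, and let all $X_i$ and $Y_i$ be the sets of complex $a$-th and $b$-th roots of unity. Then $H_i=\sum_{0\le j<a/b}(1+z_i)^{jb/a}x_i^{a-b-jb}$, and so $w(m)=am-b$ for $m\ge1$. Hence $\delta(t,\ell)=n(a-b)+a(t-1)-b$ for $\ell\le t-2$ and $n\ge N$.

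When a single point is removed, we have a lower bound in every dimension.

\begin{thm}[Grids punctured in one point]\label{thm:point}
Let $a_1=\cdots=a_n=a$ and $Y=\{\by\}$. Suppose that the set $M:=\{m\in\N\mid z_i^m\text{ occurs in }\phi_{i,y_i}\}$ is the same for all $i\in\un$. Let $M_n$ consist of the $n$ smallest elements of $M$, and let $E(r)$ be the least number of terms in a sum of elements of $M_n$ with value $r$. Then for $0\le\ell<t$,
\[
 \delta(t,\ell)\ge n(a-1)+a(t-1)-E(t-1-\ell).
\]
Equality holds if $M\cap[1,t-1-\ell]$ has at most $n$ elements.
\end{thm}

For $\{0,1\}^n\setminus\{0\}$, the coefficients of $\phi_{i,0}$ are Catalan numbers up to sign, and we recover \cite[Theorem~1.1]{Me}. The theorem also covers the larger grids asked for in \cite{Me}. For the following punctured grids, the bound is attained for all parameters.

\begin{cor}[Punctured affine spaces]\label{cor:fq}
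Let $\F_q\subseteq\K$, $X=\F_q^n$ and $Y=\{0\}$. Then for all $n\in\N$ and $0\le\ell<t$,
\[
 \delta(t,\ell)=q\ell+(q-1)\sum_{j=0}^{n-1}\left\lceil\frac{t-\ell}{q^j}\right\rceil.
\]
\end{cor}

Both proofs are in Section~\ref{sec:point}. For $\ell=0$, the sum is the one in the Griesmer bound for linear codes. The value of $\delta(t,0)$ equals Bruen's bound $(n+t-1)(q-1)$ from \cite{Br} if $t\le q$, and it is larger if $t>q$ and $n\ge2$. The case $q=2$ answers the question of Menezes on small dimensions in characteristic $2$. For other punctured grids that are not $t$-balanced, we do not determine $\delta(t,\ell)$ in general.

We outline the proofs. As in \cite{Sc} and \cite{ASZ}, Theorems~\ref{thm:sharp} and~\ref{thm:mult} are obtained by showing that $\x^\alpha$ survives in a remainder, but we compute its coefficient instead of following the division step by step. For punctured grids, we expand $f$ in powers of the $g_i$ and regard these as new variables $z_i$. Lagrange interpolation at the series $\phi_{i,u}$ then shows that the expansion of $f\in\I_t(X\setminus Y)$ is a truncated multiple of $H_1\cdots H_n$. We locate a monomial of this multiple that cannot cancel.

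For the cube, the truncated product and the search for such a monomial on unused coordinates appear in \cite[Sections~3 and~5]{Me}, which builds on \cite{SW}. Lagrange inversion is used for this problem in \cite{HWW}. The interpolation step is what makes arbitrary sides and punctures accessible here. Theorem~\ref{thm:point} needs a further step, the restriction to a generic line in the variables $z_i$.

\section{Multiple zeros and interpolation}\label{sec:exp}
Let $\beta,\rho\in\NON$ with $\rho_i<a_i$ for all $i\in\un$, and write $\g^\beta:=g_1^{\beta_1}\cdots g_n^{\beta_n}$. The polynomial $\x^\rho\g^\beta$ is the sum of the monomial $\prod_ix_i^{\rho_i+a_i\beta_i}$ and a linear combination of its proper divisors. Every monomial arises from exactly one pair $(\rho,\beta)$, so these polynomials form a basis of $\K[\x]$. Hence for each $f\in\K[\x]$, there is a unique $\hat f\in\K[\x,\z]$ with
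\[
 \deg_{x_i}(\hat f)<a_i\text{ for all }i\in\un\quad\text{and}\quad\hat f(\x,g_1,\ldots,g_n)=f.
\]
We define the \emph{weight} of a monomial by $\wt(\x^\rho\z^\beta):=|\rho|+\sum_ia_i\beta_i$, and we call $|\beta|$ its \emph{$\z$-degree}. Since the basis elements have distinct monomials of top degree, we have for $f\ne0$ that
\begin{equation}\label{eq:wt}
 \deg(f)\text{ is the greatest weight of a monomial of }\hat f.
\end{equation}
Let $R_t(f)$ arise from $\hat f$ by deleting all terms of $\z$-degree at least $t$ and then substituting $g_i$ for $z_i$. The map $R_t$ is linear. In $\K[[\z]][\x]$, we write $P\equiv_tQ$ if all terms of $P-Q$ have $\z$-degree at least $t$. The \emph{order} of a power series is the least degree of its terms. For $\bu\in X$, let $\phi_{\bu}:=(\phi_{1,u_1},\ldots,\phi_{n,u_n})$.

\begin{lem}\label{lem:interp}
Let $f\in\K[\x]$.
\begin{enumerate}
\item For $\bu\in X$, we have $\hat f(\phi_{\bu},\z)=f(\phi_{\bu})$, and this series has order $\ord_{\bu}(f)$.
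\item In $\K[[\z]][\x]$, we have
\begin{equation}\label{eq:lagrange}
 \hat f=\sum_{\bu\in X}f(\phi_{\bu})\prod_{i=1}^n\ \prod_{v\in X_i\setminus\{u_i\}}\frac{x_i-\phi_{i,v}}{\phi_{i,u_i}-\phi_{i,v}}.
\end{equation}
\item We have $f\in\I_t(X)$ if and only if $\hat f\equiv_t0$, that is, if and only if $R_t(f)=0$.
\end{enumerate}
\end{lem}

Item~(3) is a form of \cite[Theorem~3.1]{BS}.

\begin{proof}
The equality in~(1) follows from $g_i(\phi_{i,u_i})=z_i$. The lowest homogeneous part of $f(\phi_{\bu})$ is obtained from that of $f(\x+\bu)$ by substituting $z_i/g_i'(u_i)$ for $x_i$, which gives the order.

For~(2), we regard $\hat f$ as a polynomial in $\x$ over the quotient field of $\K[[\z]]$. It has degree less than $a_i$ in $x_i$, so Lagrange interpolation on the grid $\{\phi_{\bu}\mid\bu\in X\}$ yields~\eqref{eq:lagrange}. Each denominator has the constant term $u_i-v\ne0$ and is therefore a unit of $\K[[\z]]$.

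By~(1), $f\in\I_t(X)$ means that $f(\phi_{\bu})\equiv_t0$ for all $\bu\in X$. This follows from $\hat f\equiv_t0$ by substitution, and it implies $\hat f\equiv_t0$ by~\eqref{eq:lagrange}.
\end{proof}

\section{A sharp Nullstellensatz for structured grids}\label{sec:structured}
This section contains the proofs of Theorems~\ref{thm:sharp} and~\ref{thm:mult}. We use the classical expansion of the entries of a power of a companion matrix (cf.\ \cite{CL}). For $\alpha=a-1$, these entries are the complete symmetric functions that occur in \cite[Section~6]{Ni}.

\begin{lem}\label{lem:rem}
Let $\Lambda\subseteq[1,a]$, let $g=x^a-\sum_{d\in\Lambda}\xi_dx^{a-d}\in\K[x]$, and let $\alpha,\gamma\in\N_0$ with $\alpha<a$ and $\gamma\ne\alpha$. Then the coefficient of $x^\alpha$ in the remainder of $x^\gamma$ modulo $g$ is
\begin{equation}\label{eq:paths}
 \sum\xi_{d_1}\cdots\xi_{d_s},
\end{equation}
summed over all nonempty sequences $(d_1,\ldots,d_s)$ in $\Lambda$ with $\alpha+d_1\ge a$ and $\alpha+d_1+\cdots+d_s=\gamma$.
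\end{lem}

\begin{proof}
Let $\theta(\gamma)$ be the coefficient and $\theta'(\gamma)$ the sum, and put $\theta'(\alpha):=1$. For $\gamma<a$, both values are $1$ if $\gamma=\alpha$, and $0$ otherwise. For $\gamma\ge a$, we have $x^\gamma\equiv\sum_d\xi_dx^{\gamma-d}$ modulo $g$, and so $\theta(\gamma)=\sum_d\xi_d\theta(\gamma-d)$. Sorting the sequences by their last entry gives the same recursion for $\theta'$. Here a summand with $\gamma-d=\alpha$ accounts for the sequence $(d)$, which is admitted because $\gamma\ge a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $C(\gamma)$ be the coefficient of $\x^\alpha$ in $R_t(\x^\gamma)$. We show that $C(\alpha)=1$, and that $C(\gamma)=0$ whenever $\gamma\ne\alpha$ and $\x^\gamma$ is not $(t,\alpha)$-shading. Then $R_t(f)$ contains $\x^\alpha$, and Lemma~\ref{lem:interp}(3) gives $f\notin\I_t(X)$.

Fix $\gamma$. Let $\theta_{i,k}$ be the coefficient of $x_i^{\alpha_i}$ in the remainder of $x_i^{\gamma_i}$ modulo $g_i^k$; in particular, $\theta_{i,0}=0$. In the expansion of $x_i^{\gamma_i}$ in powers of $g_i$, the summand belonging to $g_i^k$ is the difference of the remainders modulo $g_i^{k+1}$ and $g_i^k$. Therefore
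\begin{equation}\label{eq:C}
 C(\gamma)=\sum_{|\beta|<t}\ \prod_{i=1}^n(\theta_{i,\beta_i+1}-\theta_{i,\beta_i}).
\end{equation}
If $ka_i\le\alpha_i$, then $\theta_{i,k}=0$ for reasons of degree. We make two observations.
\begin{enumerate}
\item[(a)] Let $\gamma_i=\alpha_i$. Then $\theta_{i,k}=1$ for $ka_i>\alpha_i$. Hence the $i$-th factor in~\eqref{eq:C} is $1$ for $\beta_i=\lfloor\alpha_i/a_i\rfloor$, and $0$ otherwise.
\item[(b)] Let $\gamma_i\ne\alpha_i$. Every monomial of $g_i^k$ has the form $x_i^{ka_i-d}$ with $d\in\Lambda_i^{(k)}$. By Lemma~\ref{lem:rem}, applied to $g_i^k$, we can have $\theta_{i,k}\ne0$ only if $\gamma_i\in\Sh_{i,k}(\alpha_i)$.
\end{enumerate}
From~(a) and $\sum_i\lfloor\alpha_i/a_i\rfloor<t$, we obtain $C(\alpha)=1$.

Now let $\gamma\ne\alpha$ be such that $\x^\gamma$ is not shading. If some $\gamma_i$ lies in none of the sets $\Sh_{i,k}(\alpha_i)$, then $\gamma_i\ne\alpha_i$, and~(b) gives $C(\gamma)=0$. Otherwise, let $\eta_i$ be the greatest $k$ with $\gamma_i\in\Sh_{i,k}(\alpha_i)$. It exists because such a $k$ satisfies $ka_i\le\gamma_i$, and it equals $\lfloor\alpha_i/a_i\rfloor$ when $\gamma_i=\alpha_i$. Since $\x^\gamma$ is not shading, $|\eta|<t$. By~(a) and~(b), the $i$-th factor in~\eqref{eq:C} vanishes for $\beta_i>\eta_i$. We may thus sum over $\beta\in\bigtimes_i[0,\eta_i]$ instead, and this sum telescopes to $\prod_i\theta_{i,\eta_i+1}$. By~(b), each $i$ with $\gamma_i\ne\alpha_i$ contributes the factor $0$.
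\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $k\ge1$. If a sum of at most $k$ elements of $[1,a_i]$ is at least $ka_i-\alpha_i$, then it is nonempty and each of its terms is at least $a_i-\alpha_i$. Hence $\Sh_{i,k}(\alpha_i)\subseteq\Sh_i(\alpha_i)$, while $\Sh_{i,0}(\alpha_i)=\{\alpha_i\}$. It follows that the exponent of a $(1,\alpha)$-shading monomial differs from $\alpha$ and violates~\eqref{eq:cond}. Thus~(1) follows from Theorem~\ref{thm:mult} with $t=1$.

For~(2), fix $i\in\un$ and consider $x_i^{a_i}-\sum_{d\in\Lambda_i}\xi_dx_i^{a_i-d}$ with indeterminate coefficients $\xi_d$. Its discriminant is a nonzero polynomial in the $\xi_d$, because $g_i$ is a specialization without multiple roots. The coefficient of $x_i^{\alpha_i}$ in the remainder of $x_i^{\gamma_i}$ is a nonzero polynomial as well. Indeed, it is $1$ if $\gamma_i=\alpha_i$. Otherwise $\gamma_i\in\Sh_i(\alpha_i)$, so the sum~\eqref{eq:paths} is nonempty, and its terms do not cancel in characteristic $0$.

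We choose values $\xi_d\in\K$ at which neither polynomial vanishes, and let $X_i'$ be the resulting set of roots. It has size $a_i$ and type $\Lambda_i$. Forming $R_1$ with respect to $X'$, we put $f:=\x^\gamma-R_1(\x^\gamma)$. This polynomial vanishes on $X'$. It contains $\x^\alpha$, since $R_1(\x^\gamma)$ is the product of the univariate remainders. Every $\rho\in\Supp(f)\setminus\{\alpha,\gamma\}$ has $\rho_i<a_i$ for all $i$, and therefore satisfies~\eqref{eq:cond}.
\end{proof}

\section{Maximal monomials on punctured grids}\label{sec:max}
One implication of Theorem~\ref{thm:max} only needs Laso\'n's condition with multiplicities, which is also available from \cite{XKH} or \cite{ASZ}. The other requires a construction.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Assume that~(2) holds for $j$. Then Theorem~\ref{thm:mult} applies to the grid $X^{(j)}\subseteq X\setminus Y$. All its $(t,\alpha)$-shading monomials are proper multiples of $\x^\alpha$, and so~(1) follows.

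Now assume that~(2) fails. Let $\kappa_i:=\lfloor\alpha_i/a_i\rfloor$ and $\sigma:=t-|\kappa|$. If $\sigma\le0$, then $\prod_ix_i^{\alpha_i-a_i\kappa_i}g_i^{\kappa_i}$ lies in $\I_t(X)$ and has $\x^\alpha$ as a maximal monomial. So let $\sigma\ge1$. The failure of~(2) means that $\alpha_j\ge(\kappa_j+\sigma)c_j$ for all $j$. Hence there is a monic multiple $p_j\in\K[x_j]$ of $h_j^{\kappa_j+\sigma}$ of degree $\alpha_j$. By the Chinese Remainder Theorem, there is $\tilde p_j\in\K[x_j]$ with
\[
 \tilde p_j\equiv p_j\pmod{l_j^t}\qquad\text{and}\qquad\tilde p_j\equiv0\pmod{h_j^t}.
\]
Since $\kappa_j+\sigma\le t$, the difference $\tilde p_j-p_j$ is divisible by $g_j^{\kappa_j+\sigma}$.

Let $p:=\prod_jp_j$, $\tilde p:=\prod_j\tilde p_j$ and $f:=R_t(\tilde p)$. We have $\tilde p\in\I_t(X\setminus Y)$ and $f-\tilde p\in\I_t(X)$, so $f\in\I_t(X\setminus Y)$. From $\deg(p_j)<(\kappa_j+1)a_j$ and $|\kappa|<t$, we get $R_t(p)=p$. Thus $f-p=R_t(\tilde p-p)$ is a linear combination of basis elements $\x^\rho\g^\beta$ with $|\beta|<t$ and $\beta_j\ge\kappa_j+\sigma$ for some $j$. As $|\kappa|+\sigma=t$, each such $\beta$ has a coordinate with $\beta_i<\kappa_i$, and then $\deg_{x_i}(\x^\rho\g^\beta)<a_i\kappa_i\le\alpha_i$. Hence $f-p$ contains no multiple of $\x^\alpha$, and $\x^\alpha$ is a maximal monomial of $f$.
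\end{proof}

\section{A Nullstellensatz for punctured grids with multiplicities}\label{sec:degree}
To prepare the proofs of Theorem~\ref{thm:degree} and its corollaries, we describe $\I_t(X\setminus Y)$.

\begin{lem}\label{lem:ideal}
A polynomial $f$ lies in $\I_t(X\setminus Y)$ if and only if there is $F\in\K[\x,\z]$, of $\z$-degree less than $t$ and with $\deg_{x_i}(F)<b_i$ for all $i\in\un$, such that
\[
 \hat f\equiv_tF\,H_1\cdots H_n.
\]
If $F=0$, then $\ord_Y(f)\ge t$. Otherwise, $\ord_Y(f)$ is the least $\z$-degree of a monomial of $F$.
\end{lem}

\begin{proof}
Let $f\in\I_t(X\setminus Y)$. By Lemma~\ref{lem:interp}(1), each summand of~\eqref{eq:lagrange} with $\bu\notin Y$ is $\equiv_t0$. Each summand with $\bu\in Y$ is the product of $H_1\cdots H_n$ and a factor of degree less than $b_i$ in every $x_i$. We obtain $F$ by adding these factors and truncating. Conversely, $H_1\cdots H_n$ vanishes at $\phi_{\bu}$ for each $\bu\in X\setminus Y$, so the congruence gives $f(\phi_{\bu})\equiv_t0$ for these $\bu$.

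The part of $H_1\cdots H_n$ of $\z$-degree $0$ is $h_1\cdots h_n\ne0$. Hence for $F\ne0$, the least $\z$-degrees in $F$ and in $\hat f$ agree. The last two assertions now follow from Lemma~\ref{lem:interp}(3).
\end{proof}

We also need two properties of $W$. We have $g_i-z_i=H_i\prod_{u\in Y_i}(x_i-\phi_{i,u})$, since both sides are monic in $x_i$ with the same roots. Comparing the coefficients of $z_i$ gives $H_{i,1}l_i\equiv-1$ modulo $h_i$. Thus $H_{i,1}\ne0$ and $w_i(1)\ge b_i>0$. Since $w_i(0)=0$ and $w_i(m)\le a_im$, the definition of $W$ yields, for all $r\in\N_0$ and $\nu\in\NON$,
\begin{equation}\label{eq:W}
 0\le W(r)\le a_{\max}r\qquad\text{and}\qquad\sum_{i=1}^nw_i(\nu_i)+W(r)\le W(|\nu|+r).
\end{equation}
We write $|c|:=\sum_ic_i$. If the product $\prod_iH_{i,\nu_i}z_i^{\nu_i}$ is nonzero, then the greatest weight of its monomials is $|c|+\sum_iw_i(\nu_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
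For the upper bound, choose $j$ with $a_j=a_{\min}$ and define $f$ by
\begin{equation}\label{eq:extremal}
 \hat f:=z_j^\ell\sum_{|\nu|\le t-1-\ell}\ \prod_{i=1}^nH_{i,\nu_i}z_i^{\nu_i}.
\end{equation}
Lemma~\ref{lem:ideal} with $F=z_j^\ell$ shows that $f\in\I_t(X\setminus Y)$ and $\ord_Y(f)=\ell$. By~\eqref{eq:wt} and~\eqref{eq:W}, $\deg(f)\le D_\ell$.

For the lower bound, let $f\in\I_t(X\setminus Y)$ with $\ord_Y(f)=\ell$, and take $F$ from Lemma~\ref{lem:ideal}. For a monomial $\x^\mu\z^\kappa$ of $F$, put
\[
 \Psi(\mu,\kappa):=\wt(\x^\mu\z^\kappa)+W(t-1-|\kappa|).
\]
We fix a monomial $\x^\mu\z^\kappa$ of $F$ for which the triple $(\Psi(\mu,\kappa),|\mu|,|\kappa|)$ is lexicographically greatest. Since $F$ has a monomial of $\z$-degree $\ell$,
\begin{equation}\label{eq:psi}
 |c|+\Psi(\mu,\kappa)\ge D_\ell.
\end{equation}
Let $r:=t-1-|\kappa|$ and $U:=\{i\in\un\mid\mu_i+\kappa_i>0\}$.

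\smallskip
\emph{Claim.} Let $\nu\in\NON$ satisfy $\nu_i=0$ for $i\in U$, $|\nu|\le r$, and
\begin{equation}\label{eq:tight}
 \sum_{i=1}^nw_i(\nu_i)+W(r-|\nu|)=W(r).
\end{equation}
Then $\deg(f)\ge|c|+\Psi(\mu,\kappa)-W(r-|\nu|)$.

\smallskip
By~\eqref{eq:tight}, all $H_{i,\nu_i}$ are nonzero, and the asserted bound is the weight of
\[
 Q:=\z^{\kappa+\nu}\prod_{i=1}^nx_i^{\mu_i+\deg(H_{i,\nu_i})}.
\]
This monomial has $\z$-degree less than $t$. By~\eqref{eq:wt}, it therefore suffices to show that it occurs in $FH_1\cdots H_n$. Suppose that $\x^{\mu'}\z^{\kappa'}$ is a monomial of $F$ and that $Q$ occurs in $\x^{\mu'}\z^{\kappa'}\prod_iH_{i,\nu_i'}z_i^{\nu_i'}$. Then
\begin{equation}\label{eq:compare}
 \kappa'+\nu'=\kappa+\nu,\qquad\mu_i'+\deg(H_{i,\nu_i'})\ge\mu_i+\deg(H_{i,\nu_i})\quad(i\in\un).
\end{equation}
Comparing weights, we obtain
\[
 \wt(\x^{\mu'}\z^{\kappa'})+\sum_{i=1}^nw_i(\nu_i')+W(r-|\nu|)\ge\Psi(\mu,\kappa).
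\]
Since $|\nu'|+r-|\nu|=t-1-|\kappa'|$, it follows from~\eqref{eq:W} that $\Psi(\mu',\kappa')\ge\Psi(\mu,\kappa)$. So equality holds, and our choice of $(\mu,\kappa)$ gives $|\mu'|\le|\mu|$.

For $i\in U$, we have $\deg(H_{i,\nu_i})=c_i$. Hence~\eqref{eq:compare} yields $\mu_i'\ge\mu_i$, with strict inequality if $\nu_i'>0$. For $i\notin U$, we have $\mu_i'\ge0=\mu_i$. Therefore $\mu'=\mu$, and for $i\in U$ we get $\nu_i'=0$ and $\kappa_i'=\kappa_i$. For $i\notin U$, we have $\kappa_i'\ge0=\kappa_i$. Our choice now gives $|\kappa'|\le|\kappa|$, so $\kappa'=\kappa$ and $\nu'=\nu$. Thus the coefficient of $Q$ in $FH_1\cdots H_n$ is the coefficient of $\x^\mu\z^\kappa$ in $F$ times the leading coefficients of the $H_{i,\nu_i}$. This is nonzero, and the claim is proved.

\smallskip
Now let $X\setminus Y$ be $t$-balanced, and suppose that $\deg(f)<D_\ell$. We first show that $|U|+r\le N$. If $|Y|=1$, then $\mu=0$, and so $|U|+r\le|\kappa|+r=t-1$. Otherwise, the claim for $\nu=0$ gives
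\[
 |U|\le\wt(\x^\mu\z^\kappa)\le\deg(f)-|c|<D_\ell-|c|\le a_{\max}(t-1),
\]
and again $|U|+r\le N$.

Write $W(r)=w(r_1)+\cdots+w(r_s)$ with $r_j\in\N$ and $\sum_jr_j=r$. Since $s\le r\le N-|U|$, we can successively choose distinct indices $i_1,\ldots,i_s\notin U$ with $w_{i_j}(r_j)=w(r_j)$. Let $\nu_{i_j}:=r_j$, and let all other entries of $\nu$ be $0$. Then $|\nu|=r$ and~\eqref{eq:tight} holds. The claim and~\eqref{eq:psi} give $\deg(f)\ge D_\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Suppose that $f\in\I_t(X\setminus Y)$. Then $\ell:=\ord_Y(f)<t$ by Theorem~\ref{thm:mult}, and $\deg(f)\ge D_\ell$ by Theorem~\ref{thm:degree}. This proves the first assertion.

For the second, choose $\ell$ with $D_\ell$ minimal, and let $f\in\I_t(X\setminus Y)$ be given by~\eqref{eq:extremal}. It has degree $D_\ell$, and every $\gamma\in\Supp(f)$ satisfies $\sum_i\lfloor\gamma_i/a_i\rfloor<t$. For a shading monomial, this sum is at least $t$. So $f$ satisfies the assumptions of Theorem~\ref{thm:mult} for every $\alpha\in\Supp(f)$.
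\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Fix $i\in\un$ and $m\ge1$. Since $a_i\ge2$, the sum $\sum_{u\in X_i}\phi_{i,u}$ of the roots of $g_i-z_i$ does not depend on $z_i$. Hence the coefficient of $x_i^{c_i-1}$ in $H_{i,m}$ equals the coefficient of $z_i^m$ in $\sum_{u\in Y_i}\phi_{i,u}$. By Lagrange inversion, this is
\[
 \frac1m\sum_{u\in Y_i}\operatorname{Res}_{x_i=u}\frac{h_i^{-m}}{l_i^m}.
\]
The sum of residues is the divided difference of $h_i^{-m}$ at the points of $Y_i$, each taken $m$ times. By the mean value theorem for divided differences, it equals $(h_i^{-m})^{(mb_i-1)}(\xi)/(mb_i-1)!$ for some real $\xi$ with $\min Y_i\le\xi\le\max Y_i$. Up to sign, $h_i^{-m}$ is a product of functions $1/(v-x_i)$ with $v>\max Y_i$. These functions and all their derivatives are positive at $\xi$, so the same holds for their product.

Thus $\deg(H_{i,m})=c_i-1$ and $w_i(m)=a_im-1$. It follows that $X\setminus Y$ is $t$-balanced and that $W(r)=a_{\max}r-1$ for $r\ge1$. Now apply Theorem~\ref{thm:degree}.
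\end{proof}

\section{Grids punctured in one point}\label{sec:point}
In this section, $Y=\{\by\}$ and $\phi_i:=\phi_{i,y_i}$. The set $M$ of Theorem~\ref{thm:point} contains $1$. It is infinite, because $g_i(\phi_i)=z_i$ has no polynomial solution when $a\ge2$. So $M_n$ and $E$ are well defined. The proof begins with the coefficient formula of \cite{Sc,La,KP}, applied to the grid of power series.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $r:=t-1-\ell$. Suppose that $f\in\I_t(X\setminus Y)$ satisfies $\ord_{\by}(f)=\ell$ and $\deg(f)<n(a-1)+a(t-1)-E(r)$. By Lemma~\ref{lem:interp}(1), the series
\[
 G:=f(\phi_{\by})\prod_{i=1}^n\ \prod_{v\in X_i\setminus\{y_i\}}(\phi_i-\phi_{i,v})^{-1}\in\K[[\z]]
\]
has order $\ell$. Let $p\in\K[\x]$ with $\deg(p)\le E(r)$, and let $\tau\in\K[\z]$ be the coefficient of $x_1^{a-1}\cdots x_n^{a-1}$ in $\widehat{pf}$. Since $pf\in\I_t(X\setminus Y)$, formula~\eqref{eq:lagrange} gives $\tau\equiv_tp(\phi_{\by})\,G$. Since $\deg(pf)<n(a-1)+a(t-1)$, it follows from~\eqref{eq:wt} that $\tau$ has no term of degree $t-1$. With a new variable $T$, this says that the coefficient of $T^{t-1}$ in
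\begin{equation}\label{eq:line}
 p\bigl(\phi_1(Tz_1),\ldots,\phi_n(Tz_n)\bigr)\,G(T\z)\in\K(\z)[[T]]
\end{equation}
is zero. By linearity, the same is true for every $p\in\K(\z)[\x]$ of degree at most $E(r)$ in $\x$.

Write $\phi_i(Tz_i)-y_i=\sum_{m\in M}e_{i,m}z_i^mT^m$ with $e_{i,m}\in\K\setminus\{0\}$. The matrix $(e_{i,m}z_i^m)_{i\in\un,\,m\in M_n}$ is invertible over $\K(\z)$, because the $n!$ terms of its determinant are nonzero multiples of distinct monomials. Hence for each $m\in M_n$, there is a $\K(\z)$-linear combination $p_m$ of $x_1-y_1,\ldots,x_n-y_n$ that the substitution $x_i=\phi_i(Tz_i)$ turns into $T^m$ plus terms with exponents in $M\setminus M_n$. This series has order $m$ in $T$.

Write $r=m_1+\cdots+m_{E(r)}$ with $m_j\in M_n$, and take $p:=\prod_jp_{m_j}$. Then~\eqref{eq:line} has order exactly $r+\ell=t-1$ in $T$. This contradiction proves the lower bound.

Now assume that $M\cap[1,r]$ has at most $n$ elements, so that it lies in $M_n$. We have $H_i=(g_i(x_i)-g_i(\phi_i))/(x_i-\phi_i)$, which is a polynomial over $\K$ of total degree $a-1$ in $x_i$ and $\phi_i-y_i$. Hence if $\deg(H_{i,m})=a-1-j$, then $m$ is a sum of at most $j$ elements of $M$. For $m\le r$, this gives $w_i(m)\le am-E(m)$. As $E$ is subadditive, $W(r)\le ar-E(r)$. The upper bound in Theorem~\ref{thm:degree} now yields equality.
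\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fq}]
Here $g_i=x_i^q-x_i$ and $\phi_i=-\sum_{j\ge0}z_i^{q^j}$, so $M$ is the set of powers of $q$. Let $r:=t-1-\ell$, and write $r=\sum_{k=0}^{n-1}d_kq^k$ with $d_k\in\N_0$ and $d_k<q$ for $k<n-1$. Then $E(r)=\sum_kd_k$, since for $k<n-1$, any $q$ summands $q^k$ can be replaced by one summand $q^{k+1}$. Therefore
\[
 qr-E(r)=\sum_{k=0}^{n-1}d_k(q^{k+1}-1)=(q-1)\sum_{j=0}^{n-1}\lfloor r/q^j\rfloor.
\]
Since $\lfloor r/q^j\rfloor+1=\lceil(t-\ell)/q^j\rceil$, the asserted value is the lower bound of Theorem~\ref{thm:point}. By the same theorem, it is attained if $t-\ell\le q^n$.

For larger $t$, consider $P:=\prod_{v\in\F_q^n\setminus\{0\}}(1-v_1x_1-\cdots-v_nx_n)$. This polynomial has degree $q^n-1$ and satisfies $P(0)=1$. At each point of $\F_q^n\setminus\{0\}$, exactly $q^{n-1}$ of its factors vanish. Multiplication by $P$ thus shows that
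\[
 \delta(t+q^{n-1},\ell)\le\delta(t,\ell)+q^n-1.
\]
The asserted value also grows by $q^n-1$ when $t$ is replaced by $t+q^{n-1}$. Induction on $t$ completes the proof.
\end{proof}

\end{document}
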